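\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Green functions with ten isotropic poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Green function on $\PP^2$ with isotropic poles of Lelong numbers $\nu_j$ can exist only if the class $H-\sum\nu_jE_j$ is nef on the blow up at the poles. For ten very general poles this holds on the whole $8$-sphere of weights $\sum\nu_j^2=1$, $\sum\nu_j=3$. We prove that for Lebesgue almost every choice of the poles the Green function exists, is unique and is continuous, for all weights outside a set of Hausdorff dimension at most $4$. This covers all irrational algebraic weights. For a Baire generic choice of poles and weights it does not exist. The proof uses a meromorphic volume form on the space of ten points which is invariant under Cremona transformations.
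\end{abstract}

\maketitle

\section*{Introduction}

Let $\omega$ be the Fubini-Study form on $\PP^2$, of volume $1$. Given distinct points $p=(p_1,\dots,p_s)$ and weights $\nu_j\geq0$ with $\sum\nu_j^2=1$, we look for the solutions of
\begin{equation}\label{e:MA}
(\omega+dd^c\varphi)^2=\sum_{j=1}^s\nu_j^2\,\delta_{p_j}
\end{equation}
which have the simplest possible singularities. Here $d^c=\frac1{2\pi i}(\partial-\overline\partial)$. The following notion is due to Coman and Guedj \cite{CG}.

\medskip
\noindent{\bf Definition.} {\em A function $\varphi\in PSH(\PP^2,\omega)$ is a Green function with isotropic poles at $p$, of weights $\nu$, if $\varphi-\sum\nu_j\log\dist(\cdot,p_j)$ is bounded.}
\medskip

Such a function has Monge-Amp\`ere mass $\nu_j^2$ at $p_j$ \cite{D93}, so it solves (\ref{e:MA}). On the blow up $X_p$ of $\PP^2$ at the poles it corresponds to a positive closed current with bounded potentials in the class
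$$\alpha_\nu=H-\sum\nu_jE_j,\qquad \alpha_\nu^2=0,\qquad K\cdot\alpha_\nu=\sum\nu_j-3 .$$
Hence $\alpha_\nu$ must be nef. Coman and Guedj asked whether numerical conditions of this kind are sufficient, and connected the case of general poles with the nine point problem and with Nagata's conjecture.

\medskip

When $\sum\nu_j<3$, a nef class $\alpha_\nu$ comes from a pencil of rational curves, by the cone theorem. The first difficult case is $\sum\nu_j=3$, which forces $s\geq9$. For $s=9$ all weights equal $1/3$, and we meet the problem of Demailly, Peternell and Schneider \cite{DPS}. Brunella \cite{Br} solved it for almost every $p$ using Ueda's theory \cite{U}. Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ} recently solved it for any nine points of a smooth cubic, while Koike \cite{Ko} had found counterexamples on nodal cubics. All these results depend on the cubic through the poles.

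Ten general points lie on no cubic, and the weights now fill an $8$-dimensional sphere
$$\Sigma=\Big\{\nu\in\RR^{10}:\ \sum\nu_j^2=1,\ \sum\nu_j=3\Big\}.$$
For very general $p$ all the classes $\alpha_\nu$, $\nu\in\Sigma$, are nef \cite{dF}. The rational points of $\Sigma$ reduce to the nine point problem by Cremona transformations. For {\em irrational} weights, that is $\nu\notin\QQ^{10}$, we know of no earlier existence result at general points, and Lesieutre \cite{Le} showed that nefness itself may fail on infinitely many hypersurfaces of the space of poles. We prove the following (Theorems \ref{T:exist} and \ref{T:meager}).
\begin{itemize}
\item For almost every $p\in(\PP^2)^{10}$ and every irrational $\nu\in\Sigma$, the class $\alpha_\nu$ contains exactly one positive closed current.
\item For the same $p$, this current is given by a continuous Green function with isotropic poles as soon as $\nu$ is Diophantine. This condition excludes a set of Hausdorff dimension at most $4$, and holds for all irrational algebraic weights.
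\item For a Baire generic pair $(p,\nu)$ there is no Green function with isotropic poles, although $\alpha_\nu$ is positive on every curve.
\end{itemize}
Thus the pairs $(p,\nu)$ which carry a Green function form a meager set of full measure. Two problems remain open. We do not decide existence at almost every $p$ for the remaining irrational weights. Nor do we reach the case of $s\geq10$ equal weights, where $\sum\nu_j>3$; the nefness of $\alpha_\nu$ is then Nagata's conjecture, proved in \cite{OA}.

\medskip

In {\em section \ref{S:Cremona}} we follow a current along an infinite sequence of quadratic transformations. Proposition \ref{P:crit} produces a Green function when the successive configurations of poles do not degenerate too fast. The telescoping argument is modeled on the constructions of Cantat \cite{Ca} and of Filip and Tosatti \cite{FT} for automorphisms of K3 surfaces (see also \cite{SSV} for uniqueness), and the summability condition recalls that of Bedford and Diller \cite{BD}. Our surfaces have no automorphisms, so the whole difficulty is to control an orbit in a non-compact space of configurations.

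\medskip

This is done in {\em section \ref{S:volume}}. The determinant which vanishes when ten points lie on a cubic is an anticanonical section on the configuration space. We show that its inverse is a Cremona invariant volume form, whose only pole on a resolution is the obvious one (Theorem \ref{T:plt}). The associated measure is infinite, but diverges only logarithmically. It follows that almost every Cremona orbit degenerates at most polynomially (Theorem \ref{T:dioph}).

\medskip

In {\em section \ref{S:weights}} we estimate the speed at which quadratic transformations reduce the degree of $\alpha_\nu$. The main theorems are proved in {\em section \ref{S:Green}}, where we also discuss Green functions with one pole and with more than ten poles.

\section{Green functions and Cremona transformations}\label{S:Cremona}

From now on $s=10$. The letters $c,C$ denote positive constants which may change from line to line.

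\subsection{Currents on blow ups}
We write $(a;m)$ for the class $aH-\sum m_jE_j$ and call $a$ its degree. Thus $(a;m)\cdot(a';m')=aa'-\langle m,m'\rangle$ and $K=(-3;-1,\dots,-1)$. The classes of positive degree with $\beta^2=K\cdot\beta=0$ are the positive multiples of the $\alpha_\nu=(1;\nu)$, $\nu\in\Sigma$. On $\Sigma$ we have $(3-\nu_j)^2\leq9(1-\nu_j^2)$, hence $0\leq\nu_j\leq3/5$.

We use the chordal distance $\dist(x,y)=\|x\wedge y\|/(\|x\|\|y\|)$, and we identify functions and forms on $\PP^2$ with their pull-backs to $X_p$. The forms
$$\theta^p_H=\omega,\qquad \theta^p_{E_j}=[E_j]-dd^c\log\dist(\cdot,p_j),\qquad dV_p=\omega^2\Big/\prod_j\dist(\cdot,p_j)^2$$
are smooth on $X_p$, and $dV_p$ is a volume form. We define $\theta^p_\beta$ for every real class $\beta$ by linearity. If $\beta=(a;m)$ with $m_j\geq0$, then
\begin{equation}\label{e:dict}
u\longmapsto u+\sum m_j\log\dist(\cdot,p_j)
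\end{equation}
is a bijection from $PSH(X_p,\theta^p_\beta)$ onto the set of $a\omega$-psh functions with Lelong number at least $m_j$ at each $p_j$. For $\beta=\alpha_\nu$, Green functions with isotropic poles correspond to bounded functions $u$. We call the Green function {\em continuous} if $u$ is continuous on $X_p$.

\subsection{Coble's action}
Let $W$ be the group generated by the reflections $\beta\mapsto\beta+(\beta\cdot r_i)r_i$ in the simple roots
$$r_0=H-E_1-E_2-E_3,\qquad r_i=E_i-E_{i+1},\quad1\leq i\leq9 .$$
Let $\sigma$ be the reflection in $r_0$. The other reflections generate the permutation group $S_{10}$. We put $\Gamma=S_{10}\cup\{\sigma\}$ and $\deg w=H\cdot wH$. We need the following classical facts (see \cite[Chapter VI]{DO} and \cite[Chapter 5]{Hu}).

The group $W$ fixes $K$ and preserves the set of classes of positive degree with $\beta^2\geq0$. The stabilizer of $H$ is $S_{10}$. Every root is positive or negative, positive roots $\rho$ satisfy $H\cdot\rho\geq0$, and the reflection in $r_i$ permutes the positive roots other than $r_i$. Finally, if $\deg w>1$ then $\deg(\sigma\gamma w)<\deg w$ for some $\gamma\in S_{10}$ (Noether's inequality).

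\smallskip

Let $e_1,e_2,e_3$ be the coordinate points and $e_4=[1:1:1]$. We identify a point of $Y=(\PP^2)^6$ with the configuration $q=(e_1,\dots,e_4,q_5,\dots,q_{10})$, and we let $U\subset Y$ be the set where no three of the ten points are collinear. A permutation acts on $U$ by reordering the points and sending the first four back to $e_1,\dots,e_4$ by a projective map. The element $\sigma$ acts by applying the quadratic map $[x:y:z]\mapsto[yz:xz:xy]$ to $q_5,\dots,q_{10}$. So each $\gamma\in\Gamma$ defines an open embedding $U\to Y$, and isomorphisms $\Phi:X_q\to X_{\gamma q}$ which induce $\gamma$ on classes. These maps generate Coble's birational action of $W$ on $Y$ \cite{DO}.

Let $Y^\circ$ be the set of configurations which stay in $U$ under all words in $\Gamma$. Its complement is a countable union of proper subvarieties, and $W$ acts on $Y^\circ$ by bijections.

We measure the degeneracy of $q\in U$ by
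$$h(q)=1-\sum_{i<j<k}\log|\det(q_i,q_j,q_k)|\ \geq1,$$
where the points are represented by unit vectors. The \L ojasiewicz inequality \cite[\S2.6]{BCR} shows that for every continuous semialgebraic function $f:U\to(0,\infty)$,
\begin{equation}\label{e:Loj}
|\log f|\leq C_f\,h .
\end{equation}
In particular $h(\gamma q)\leq Ch(q)$ for $\gamma\in S_{10}$.

\subsection{A criterion}

\begin{Lemma}\label{L:step}
Let $\gamma\in\Gamma$, $q\in U$, and let $\beta$ be a real class. There is a smooth function $g$ on $X_q$ such that
$$\Phi^\star\theta^{\gamma q}_{\gamma\beta}=\theta^q_\beta+dd^cg,\qquad |g|\leq C\|\beta\|\,h(q).$$
Moreover $|\log(\Phi^\star dV_{\gamma q}/dV_q)|\leq Ch(q)$. The constant $C$ is absolute.
\end{Lemma}

\begin{proof}
By linearity we may assume that $\beta$ is $H$ or $E_j$. If $\gamma$ is a permutation then $\Phi$ is induced by a matrix $A$, and we take respectively
$$g=\log\frac{\|Ax\|}{\|A\|\|x\|},\qquad g=\log\frac{\dist(x,q_j)}{\dist(\Phi x,\Phi q_j)}.$$
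If $\gamma=\sigma$ the second formula still applies for $j\geq4$. The forms attached to $H,E_1,E_2,E_3$ come from the blow up of $\PP^2$ at $e_1,e_2,e_3$, on which the quadratic map is an automorphism. For these classes we take for $g$ a fixed smooth function on that surface.

The two displayed ratios, and also $\Phi^\star dV_{\gamma q}/dV_q$, are positive continuous semialgebraic functions on the total space of the family $(X_q)_{q\in U}$, which is proper over $U$. We apply (\ref{e:Loj}) to their maximum and minimum over $X_q$.
\end{proof}

\begin{Lemma}\label{L:Skoda}
Let $q\in U$ and $\beta=(a;m)$, with $a>0$ and $0\leq m_j\leq a$. For every $u\in PSH(X_q,\theta^q_\beta)$ there is $b\in\RR$ such that
$$\int_{X_q}e^{c|u-b|/a}\,dV_q\leq e^{Ch(q)},$$
where $c$ and $C$ are absolute constants.
\end{Lemma}

\begin{proof}
By \cite{Ti} there is $c_0>0$ such that $\int e^{-c_0\psi}\omega^2\leq C$ for all $\psi\in PSH(\PP^2,\omega)$ with $\max\psi=0$. By (\ref{e:dict}) we can choose $b$ so that $|u-b|/a$ is at most the sum of the absolute values of eleven such functions. H\"older's inequality gives $\int e^{c_0|u-b|/(11a)}\omega^2\leq C$.

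The points $q_j$ are at mutual distance at least $e^{-h(q)}$, and $\dist(\cdot,q_j)^{-3}$ is integrable. So the norm of $dV_q/\omega^2$ in $L^{3/2}(\omega^2)$ is at most $e^{Ch(q)}$. We conclude by H\"older's inequality with $c=c_0/33$.
\end{proof}

\begin{Proposition}\label{P:crit}
Let $q\in Y^\circ$ and $\nu\in\Sigma$. Consider a sequence $w_0={\rm id}$, $w_{n+1}=\sigma\gamma_nw_n$, where $\gamma_n\in S_{10}$. Let $a_n$ be the degree of $w_n\alpha_\nu$, and set $h_n=h(w_nq)$, $\Lambda_n=h_0+\dots+h_n$.

(i) If $\liminf a_n\Lambda_n=0$, then $\alpha_\nu$ contains exactly one positive closed current on $X_q$.

(ii) If $a_n\searrow0$ and $\sum a_nh_n<\infty$, then this current is unique and has continuous potentials.
\end{Proposition}

\begin{proof}
Write $\alpha=\alpha_\nu$. For $\varepsilon>0$ the class $\alpha+\varepsilon H$ has positive square and positive degree, so it is big. Hence $\alpha$ is pseudoeffective and $PSH(X_q,\theta^q_\alpha)\neq\emptyset$.

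We identify $X_q$ with $X_{w_nq}$. Since $w_n\alpha=a_n(1;\nu')$ with $\nu'\in\Sigma$, Lemma \ref{L:step} gives smooth functions $g_j$ with $|g_j|\leq Ca_jh_j$ and
$$\theta^{w_nq}_{w_n\alpha}=\theta^q_\alpha+dd^cG_n,\qquad G_n=\sum_{j<n}g_j,\qquad dV_q\leq e^{C\Lambda_n}dV_{w_nq}.$$
If $u$ is $\theta^q_\alpha$-psh then $u-G_n$ is $\theta^{w_nq}_{w_n\alpha}$-psh. By Lemma \ref{L:Skoda} there is $b_n\in\RR$ such that
$$\int e^{c|u-G_n-b_n|/a_n}\,dV_q\leq e^{C\Lambda_n}.$$
Jensen's inequality yields, with a constant depending on $q$,
\begin{equation}\label{e:L1}
\int|u-G_n-b_n|\,dV_q\leq C_q\,a_n\Lambda_n .
\end{equation}

$(i)$ The function $G_n$ does not depend on $u$. So (\ref{e:L1}) shows that any two $\theta^q_\alpha$-psh functions differ by a constant.

$(ii)$ The sequence $G_n$ converges uniformly to a continuous function $G$, and $a_n\Lambda_n\to0$ by Kronecker's lemma. So $(i)$ applies, and $u-G$ is constant by (\ref{e:L1}).
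\end{proof}

\section{An invariant volume form}\label{S:volume}

\subsection{Construction}
Let $f_1,\dots,f_6$ be a basis of the cubic forms vanishing at $e_1,\dots,e_4$. The determinant
$$\delta(q)=\det\big(f_i(q_j)\big)_{1\leq i\leq6,\ 5\leq j\leq10}$$
is a section of ${\mathcal O}(3,\dots,3)=-K_Y$. Its zero set $Z$ consists of the configurations which lie on a cubic. Thus $\Omega=1/\delta$ is a meromorphic $12$-form on $Y$, with no zeros and with poles along $Z$.

There is a more symmetric description. Let $M_0,\dots,M_9$ be the monomials of degree at most $3$ in the affine coordinates $x,y$, and consider on $(\PP^2)^{10}$ the form
$$\Theta=\frac{\bigwedge_{j=1}^{10}dx_j\wedge dy_j}{\det\big(M_i(p_j)\big)} .$$
Its divisor is invariant under $PGL_3$, which has no nontrivial characters, so $\Theta$ is invariant. Let $dg$ be a suitably normalized bi-invariant holomorphic volume form on $PGL_3$. Let $B$ be a variety of dimension $12$ and $\psi:B\dashrightarrow(\PP^2)^{10}$ a rational map which induces, after normalizing the first four points, a rational map $\overline\psi:B\dashrightarrow Y$. Then
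\begin{equation}\label{e:quot}
\text{the pull-back of $\Theta$ by $(g,b)\mapsto g\psi(b)$ is }\ dg\wedge\overline\psi^{\,\star}\Omega .
\end{equation}
Indeed, when $\psi$ is the inclusion of $Y$ it suffices to check this at $g=1$. There the differential is block triangular and $\det(M_i(p_j))$ is a constant multiple of $\delta$. In general we write $\psi(b)=g(b)\overline\psi(b)$ and use the right invariance of $dg$.

\begin{Proposition}\label{P:inv}
We have $w^\star\Omega=\pm\Omega$ for every $w\in W$.
\end{Proposition}

\begin{proof}
A permutation changes $\Theta$ by a sign, hence it changes $\Omega$ by a sign, by (\ref{e:quot}).

To treat $\sigma$ we use affine coordinates in which it is the inversion $(x,y)\mapsto(1/x,1/y)$. After division by $xy$, the cubics through $e_1,\dots,e_4$ have the basis $\chi_i-1$, where $\chi_i$ runs through $x^{\pm1},y^{\pm1},(x/y)^{\pm1}$. So, up to a constant,
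$$\Omega=\frac1{\det\big(\chi_i(q_j)-1\big)}\ \bigwedge_{j=5}^{10}\frac{dx_j}{x_j}\wedge\frac{dy_j}{y_j}.$$
The inversion permutes the $\chi_i$ and preserves each factor of the wedge product.
\end{proof}

\subsection{Singularities}
Let $\rho:\widehat Y\to Y$ be a log resolution of $Z\cup(Y\setminus U)$, and let $\widehat Z$ be the strict transform of $Z$.

\begin{Theorem}\label{T:plt}
The divisor of $\delta$ is reduced and irreducible, and is not contained in $Y\setminus U$. The form $\rho^\star\Omega$ has a simple pole along $\widehat Z$ and no other pole.
\end{Theorem}

\begin{proof}
The proof has three steps.

{\bf Step 1.} The set $Z$ is the image of
$$I=\{(f,q)\in\PP^5\times Y:\ f(q_5)=\dots=f(q_{10})=0\},$$
where $\PP^5$ is the space of cubics through $e_1,\dots,e_4$. Every component of $I$ has dimension at least $11$, and all fibers of $I\to\PP^5$ have dimension $6$. So every component dominates $\PP^5$. The general fiber is irreducible, hence so are $I$ and $Z$. A general point of $Z$ consists of ten general points of a smooth cubic, so it lies in $U$. For general $q_5,\dots,q_9$, the function $q_{10}\mapsto\delta(q)$ is the equation of a smooth cubic. So $\delta$ is reduced.

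{\bf Step 2.} We show that the residue of $\Omega$ along $Z$ is square integrable.

Let $f=M_0+\sum_{i=1}^9\xi_iM_i$ be the cubic through nine general points $p_1,\dots,p_9$, and let $D=\det(M_i(p_j))_{1\leq i,j\leq9}$. Replacing the row of $M_0$ by that of $f$, we see that the denominator of $\Theta$ is $\pm Df(p_{10})$. Differentiating $f(p_j)=0$ gives
$$\partial_xf(p_j)\,dx_j+\partial_yf(p_j)\,dy_j=-\sum_{i=1}^9M_i(p_j)\,d\xi_i,\qquad1\leq j\leq9 .$$
With $\eta_f=dx/\partial_yf$, we obtain
\begin{equation}\label{e:Theta}
\Theta=\pm\,d\xi_1\wedge\dots\wedge d\xi_9\wedge\eta_f(p_1)\wedge\dots\wedge\eta_f(p_9)\wedge\frac{dx_{10}\wedge dy_{10}}{f(p_{10})}.
\end{equation}
Any monomial can play the role of $M_0$ here.

Consider now the Hesse pencil $C_t=\{f_t=0\}$, $t\in\PP^1$. We cover $\PP^1$ by two closed discs. On the first we take $f_t=1+x^3+y^3-3txy$, and on the second, with a new parameter, $f_t=xy-t(1+x^3+y^3)$. In both cases one coefficient equals $1$. Let
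$$B=\{(t,z_1,\dots,z_{10}):\ z_1,\dots,z_9\in C_t,\ z_{10}\in\PP^2\},$$
and let $\psi$ forget $t$. The cubic through $gz_1,\dots,gz_9$ is $g(C_t)$, and it depends only on $(g,t)$. So at $g=1$ the form $d\xi_1\wedge\dots\wedge d\xi_9$ pulls back to $J(t)\,dg\wedge dt$, with $J$ holomorphic near the closed disc. By (\ref{e:quot}) and (\ref{e:Theta}),
$$\overline\psi^{\,\star}\Omega=\pm J(t)\,dt\wedge\eta_{f_t}(z_1)\wedge\dots\wedge\eta_{f_t}(z_9)\wedge\frac{dx_{10}\wedge dy_{10}}{f_t(z_{10})}.$$

Every smooth cubic is projectively equivalent to some $C_t$. Hence the divisor $B_0=\{z_{10}\in C_t\}$ dominates $Z$, and it has the same dimension. The residue of $\overline\psi^{\,\star}\Omega$ along $B_0$ is a positive integer multiple of the pull-back of ${\rm Res}\,\Omega$. Therefore, summing over the two discs,
$$\int_Z|{\rm Res}\,\Omega|^2\leq C\int A(t)^{10}\,|dt|^2,\qquad A(t)=\int_{C_t}|\eta_{f_t}|^2 .$$
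The function $A$ is continuous where $C_t$ is smooth. The four singular members are triangles, so they have only nodes, and $A(t)=O(\log(1/|t-t_0|))$ near each of them. The integral is thus finite.

{\bf Step 3.} Let $\Delta=-{\rm div}(\rho^\star\Omega)$. Then $K_{\widehat Y}+\Delta\sim0$, and $\rho_\star\Delta=Z$ is effective. By the Koll\'ar-Shokurov connectedness theorem \cite[Theorem 5.48]{KM}, the union of the components of $\Delta$ with coefficient at least $1$ is connected near every fiber of $\rho$. This union is the polar set of $\rho^\star\Omega$.

A polar component other than $\widehat Z$ maps into $Z=\rho(\widehat Z)$. If there were one, some such component would therefore meet $\widehat Z$. The residue of $\rho^\star\Omega$ would then have a pole along a divisor of $\widehat Z$, in contradiction with Step 2.
\end{proof}

The residue in Step 2 corresponds to the classical holomorphic $11$-form on $\overline{\mathcal M}_{1,11}$ attached to the cusp form of weight $12$. We shall not use this.

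\smallskip

Let $dq$ be the Fubini-Study volume form of $Y$. We write the $W$-invariant measure as $|\Omega|^2=e^{2\ell}dq$, and scale $\Omega$ so that $\ell\geq0$. The function $\ell$ equals $+\infty$ on $Z$, and $|\Omega|^2$ has infinite mass.

\begin{Corollary}\label{C:tail}
There are $c,C>0$ such that for all $L,M\geq0$,
$$|\Omega|^2\big(\{\ell\leq L,\ h\geq M\}\big)\leq C(1+L)\,e^{-cM}.$$
Moreover $\ell(\gamma q)\leq\ell(q)+Ch(q)$ for $\gamma\in\Gamma$ and $q\in U$.
\end{Corollary}

\begin{proof}
Cover $\widehat Y$ by finitely many relatively compact charts adapted to the normal crossing divisor. In a chart where $\widehat Z=\{z_1=0\}$, Theorem \ref{T:plt} gives, for some integer $k$,
$$e^{-\ell}\leq C|z_1|,\qquad |\Omega|^2\leq C|z_1|^{-2}|dz|^2,\qquad e^h\leq C\prod_{i\geq2}|z_i|^{-k}.$$
In a chart which misses $\widehat Z$ the form is holomorphic, and $e^h\leq C\prod_i|z_i|^{-k}$. If $ck<2$ we get $\int_{\{\ell\leq L\}}e^{ch}|\Omega|^2\leq C(1+L)$, which implies the first assertion.

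By Proposition \ref{P:inv} we have $e^{2\ell\circ\gamma}\,\gamma^\star dq=e^{2\ell}dq$. The second assertion follows from (\ref{e:Loj}) applied to $\gamma^\star dq/dq$.
\end{proof}

\subsection{Almost every orbit}

\begin{Theorem}\label{T:dioph}
There is $\kappa>0$ with the following property. For almost every $q\in Y^\circ$ there exists $M$ such that
\begin{equation}\label{e:dioph}
h(wq)\leq M+\kappa\log\deg w\quad\text{for all }w\in W.
\end{equation}
\end{Theorem}

\begin{proof}
The class $wH$ determines $w$ up to $S_{10}$, so $W$ has at most $Cd^{10}$ elements of degree $d$. By Noether's inequality, such an element is joined to the identity by a chain of at most $2d$ left multiplications by elements of $\Gamma$, along which the degree is at most $d$.

Let $\kappa=13/c$, with $c$ as in Corollary \ref{C:tail}. Fix $M\geq1$ and put $M_d=M+\kappa\log d$. Let ${\mathcal B}_M$ be the set of $q\in Y^\circ$ such that $\ell(q)\leq M$ and (\ref{e:dioph}) fails for some $w$.

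Given $q\in{\mathcal B}_M$, let $d$ be the least degree of an element violating (\ref{e:dioph}). Take such an element, and let $w$ be the first element of its chain which violates (\ref{e:dioph}). Then $\deg w=d$, and all predecessors $w'$ of $w$ satisfy $h(w'q)\leq M_d$. By Corollary \ref{C:tail},
$$\ell(wq)\leq M+2CdM_d\leq C_1dM_d,\qquad h(wq)>M_d .$$
Since $|\Omega|^2$ is $W$-invariant, we obtain
$$|\Omega|^2({\mathcal B}_M)\leq\sum_{d\geq1}Cd^{10}(1+C_1dM_d)\,e^{-cM_d}\leq CMe^{-cM}.$$
As $dq\leq|\Omega|^2$, the $dq$-measure of ${\mathcal B}_M\cup\{\ell>M\}$ tends to $0$ when $M\to\infty$.
\end{proof}

\section{Reduction of the weights}\label{S:weights}

\subsection{Diophantine weights}

\begin{Definition}
A weight $\nu\in\Sigma$ is Diophantine if there are $c>0$ and $\tau\in[1,2)$ such that $|\nu-m/N|\geq cN^{-\tau}$ for all $N\geq1$ and $m\in\ZZ^{10}$ with $m/N\in\Sigma$.
\end{Definition}

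We shall use repeatedly the identity
\begin{equation}\label{e:pair}
\alpha_\nu\cdot\alpha_{\nu'}=1-\langle\nu,\nu'\rangle=|\nu-\nu'|^2/2,\qquad\nu,\nu'\in\Sigma .
\end{equation}

\begin{Proposition}\label{P:size}
The weights which are not Diophantine form a set of Hausdorff dimension at most $4$. Every irrational $\nu\in\Sigma$ with algebraic coordinates is Diophantine.
\end{Proposition}

\begin{proof}
If $m/N\neq m'/N'$ are in $\Sigma$, then $NN'|m/N-m'/N'|^2/2$ is a positive integer, by (\ref{e:pair}). So the rational points of $\Sigma$ with denominator at most $Q$ are $1/Q$-separated, and there are at most $CQ^8$ of them. The set of $\nu$ which lie within $N^{-\tau}$ of infinitely many $m/N\in\Sigma$ has therefore dimension at most $8/\tau$. We let $\tau\nearrow2$.

Suppose that $\nu$ is algebraic and irrational. If $1,\nu_i,\nu_j$ are linearly independent over $\QQ$ for some $i,j$, Schmidt's theorem \cite{Sc} gives $\max(|N\nu_i-m_i|,|N\nu_j-m_j|)\geq c_\varepsilon N^{-1/2-\varepsilon}$. So any $\tau>3/2$ works. Otherwise $\nu=u+tv$ with $u,v\in\QQ^{10}$ and $t\notin\QQ$, and $t$ is quadratic since $|\nu|=1$. Then
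$$N|\nu-m/N|^2/2=N-\langle\nu,m\rangle$$
is a nonzero element of a fixed fractional ideal of $\QQ(t)$, whose conjugate is $O(N)$. It is therefore at least $c/N$, and $\tau=1$ works.
\end{proof}

\subsection{The Cremona algorithm}
Let $\nu^\star=(\frac13,\dots,\frac13,0)\in\Sigma$, and let $F=3\alpha_{\nu^\star}=3H-E_1-\dots-E_9$. For $\nu\in\Sigma$ we have
\begin{equation}\label{e:F}
\alpha_\nu\cdot F=\nu_{10}=\tfrac32|\nu-\nu^\star|^2 .
\end{equation}

\begin{Lemma}\label{L:drop}
Let $\nu\in\Sigma$ with $\nu_1\geq\dots\geq\nu_{10}$, and let $\lambda=\nu_1+\nu_2+\nu_3-1$. Then $\nu_9>1/12$ and $\sqrt{\nu_{10}}/63\leq\lambda\leq\sqrt{2\nu_{10}}$.
\end{Lemma}

\begin{proof}
We have $\nu_9+\nu_{10}\geq3-\sqrt8>1/6$, and $\lambda\leq\sqrt3\,|\nu-\nu^\star|=\sqrt{2\nu_{10}}$ by (\ref{e:F}). From $\sum\nu_j(\nu_j-\nu_3)=1-3\nu_3$ we get
$$\lambda=(1-\nu_1)(\nu_1-\nu_3)+(1-\nu_2)(\nu_2-\nu_3)+\sum_{j\geq4}\nu_j(\nu_3-\nu_j)\geq\frac{\nu_1-\nu_9}{12}.$$
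If $\overline\nu$ is the mean of $\nu_1,\dots,\nu_9$, then, as $\nu_{10}\leq3/10$,
$$9(\nu_1-\nu_9)^2\geq\sum_{j\leq9}(\nu_j-\overline\nu)^2=\tfrac23\nu_{10}-\tfrac{10}9\nu_{10}^2\geq\tfrac13\nu_{10}.$$
The lower bound follows.
\end{proof}

Fix $\nu\in\Sigma$ and write $\alpha=\alpha_\nu$. We define $w_0={\rm id}$ and $w_{n+1}=\sigma\gamma_nw_n$, where $\gamma_n\in S_{10}$ puts the multiplicities of $w_n\alpha$ in decreasing order, by successively exchanging adjacent entries with $m_i<m_{i+1}$. Write $\gamma_nw_n\alpha=(a_n;m_1,\dots,m_{10})$ and set
$$\lambda_n=m_1+m_2+m_3-a_n,\qquad F_n=(\gamma_nw_n)^{-1}F,\qquad\mu_n=m_{10}=\alpha\cdot F_n,\qquad d_n=\deg w_n .$$
Then $a_0=1$, $a_n>0$, and by Lemma \ref{L:drop}
\begin{equation}\label{e:drop}
a_{n+1}=a_n-\lambda_n,\qquad\sqrt{a_n\mu_n}/63\leq\lambda_n\leq\sqrt{2a_n\mu_n}.
\end{equation}
By (\ref{e:F}), $\mu_n=0$ exactly when $\alpha$ is proportional to $F_n$. If $\nu$ is rational this happens for some $n$, since the $a_n$ have bounded denominators. If $\nu$ is irrational it never happens.

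\begin{Proposition}\label{P:speed}
Let $\nu\in\Sigma$ be irrational. Then $a_n\searrow0$, and with constants depending only on $\nu$:

(i) For infinitely many $n$ we have $n\leq Ca_n^{-1/2}$ and $\max_{j\leq n}d_j\leq C/a_n$.

(ii) If $\nu$ is Diophantine then $d_n\leq Ca_n^{-3}$ for all $n$, and $\sum a_n\log(2/a_n)<\infty$.
\end{Proposition}

\begin{proof}
{\bf Step 1.} We show that
\begin{equation}\label{e:deg}
d_n\leq6a_n/\lambda_n^2\leq C/\mu_n .
\end{equation}
The element $w=\gamma_nw_n$ is a product of simple reflections, each applied to a class $\beta$ with $\beta\cdot r_i<0$. We claim that if $\rho$ is a positive root and $w\rho$ is negative, then $\alpha\cdot\rho<0$. This follows by induction on the number of reflections. Indeed, when $w'$ is followed by the reflection in $r_i$, the only positive root which can become negative is the one with $w'\rho=r_i$, and it satisfies $\alpha\cdot\rho=w'\alpha\cdot r_i<0$.

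The root $\rho=w^{-1}r_0$ satisfies $\alpha\cdot\rho=-\lambda_n<0$. If it were negative, the claim applied to $-\rho$ would give $\alpha\cdot\rho>0$. So $\rho$ is positive, and $wH\cdot r_0=H\cdot\rho\geq0$.

Write $wH=d_n(1;x)$ and $w\alpha=a_n(1;y)$. Then $|x|\leq1=|y|$, and
$$x_1+x_2+x_3\leq1,\qquad y_1+y_2+y_3=1+\lambda_n/a_n .$$
Hence $|x-y|^2\geq\lambda_n^2/(3a_n^2)$, and (\ref{e:deg}) follows from (\ref{e:drop}) and
$$1=wH\cdot w\alpha=d_na_n(1-\langle x,y\rangle)\geq d_na_n|x-y|^2/2 .$$

{\bf Step 2.} Call an index $n$ {\em thick} if $\mu_n\geq a_n/1000$, and {\em thin} otherwise. If $n$ is thin then $\lambda_n<a_n/20$. So the first nine multiplicities of $w_{n+1}\alpha$ exceed $a_n/12-a_n/20>\mu_n$, and $\gamma_{n+1}$ does not move the tenth. Since $\sigma F=F$,
\begin{equation}\label{e:thin}
F_{n+1}=F_n\ \text{ and }\ \mu_{n+1}=\mu_n\quad\text{when $n$ is thin.}
\end{equation}
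As $\lambda_n\geq\mu_n/63>0$, a run of thin indices is finite. At a thick index we have $a_{n+1}\leq(1-c)a_n$. Thus $a_n\searrow0$.

Let $n$ be thick. By (\ref{e:thin}), $\mu_j\geq a_n/1000$ for all $j\leq n$. Then $d_j\leq C/a_n$ by (\ref{e:deg}), and by (\ref{e:drop})
$$\sqrt{a_j}-\sqrt{a_{j+1}}\geq\frac{\lambda_j}{2\sqrt{a_j}}\geq c\sqrt{a_n}.$$
Summing over $j<n$ proves $(i)$.

{\bf Step 3.} Let $N_n$ be the degree of $F_n$. Then $N_n=\gamma_nw_nH\cdot F\leq12d_n$. We claim that $N_n\leq C/a_n$ for all $n$. If $n$ is thick this follows from Step 2. If $n$ is thin, let $k$ be the first index of the maximal run of thin indices containing $n$. Then $N_n=N_k\leq12d_k$ by (\ref{e:thin}). Either $k=0$ and $d_k=1$, or $k-1$ is thick and $d_k\leq5d_{k-1}\leq C/a_{k-1}\leq C/a_n$.

Now $F_n=N_n\alpha_{\nu'}$, where $\nu'\in\Sigma$ and $N_n\nu'\in\ZZ^{10}$. If $\nu$ is Diophantine, (\ref{e:pair}) gives
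$$\mu_n=N_n|\nu-\nu'|^2/2\geq cN_n^{1-2\tau}\geq c\,a_n^{2\tau-1}.$$
So $d_n\leq Ca_n^{-3}$ by (\ref{e:deg}), and $a_n-a_{n+1}\geq c\,a_n^\tau$ by (\ref{e:drop}). The function $t^{1-\tau}\log(2/t)$ decreases on $(0,1]$, hence
$$\sum a_n\log\frac2{a_n}\leq C\sum(a_n-a_{n+1})\,a_n^{1-\tau}\log\frac2{a_n}\leq C\int_0^1t^{1-\tau}\log\frac2t\,dt<\infty .\qedhere$$
\end{proof}

\section{Green functions on $\PP^2$}\label{S:Green}

\subsection{Almost every configuration}

\begin{Theorem}\label{T:exist}
There is a set ${\mathcal D}\subset(\PP^2)^{10}$ of full Lebesgue measure such that for every $p\in{\mathcal D}$ and every irrational $\nu\in\Sigma$ the following hold.

(i) There is exactly one $\varphi\in PSH(\PP^2,\omega)$ with $\max\varphi=0$ whose Lelong number at each $p_j$ is at least $\nu_j$.

(ii) If $\nu$ is Diophantine, then $\varphi$ is a continuous Green function with isotropic poles at $p$, of weights $\nu$.
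\end{Theorem}

\begin{proof}
Let ${\mathcal D}$ be the set of configurations which are projectively equivalent to some $q\in Y^\circ$ satisfying (\ref{e:dioph}). It has full measure by Theorem \ref{T:dioph}. By (\ref{e:dict}) both assertions concern only the positive currents in the class $\alpha_\nu$, so we may take $p=q$.

We apply Proposition \ref{P:crit} to the sequence $w_n$ of section \ref{S:weights}, for which $h_n\leq M+\kappa\log d_n$. Along the indices given by Proposition \ref{P:speed} $(i)$,
$$a_n\Lambda_n\leq Ca_n^{1/2}\log(2/a_n)\longrightarrow0 .$$
This proves $(i)$. If $\nu$ is Diophantine, Proposition \ref{P:speed} $(ii)$ gives
$$\sum a_nh_n\leq C\sum a_n\log(2/a_n)<\infty,$$
which proves $(ii)$.
\end{proof}

\begin{Corollary}\label{C:alg}
For almost every $p\in(\PP^2)^{10}$, there is a continuous Green function with isotropic poles at $p$ for every weight $\nu\in\Sigma$ with algebraic coordinates.
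\end{Corollary}

\begin{proof}
For irrational $\nu$ we use Proposition \ref{P:size}. If $\nu$ is rational, then $w\alpha_\nu$ is proportional to $F$ for some $w\in W$. For almost every $q$ the first nine points of $wq$ lie on a smooth cubic. The anticanonical class $F$ of their blow up then contains a smooth semipositive form \cite[Theorem 1.1]{CFSTZ}.
\end{proof}

\begin{Example}
Almost every set of ten points carries a Green function, unique up to a constant, with four isotropic poles of Lelong number $(6+\sqrt6)/20$ and six of Lelong number $(9-\sqrt6)/30$. Theorem \ref{T:exist} also applies to the class of \cite[Theorem 1.2]{Le}, which is an eigenvector of an element of $W$ and so has algebraic weights. That class fails to be nef on infinitely many hypersurfaces of $Y$.
\end{Example}

\subsection{Generic configurations}
The next statement shows that there is no numerical obstruction at very general points. The nefness is known \cite{dF}, and we recover it along the way.

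\begin{Proposition}\label{P:strict}
For $p$ outside a countable union of proper subvarieties and for every irrational $\nu\in\Sigma$, we have $\alpha_\nu\cdot D>0$ for every curve $D\subset X_p$.
\end{Proposition}

\begin{proof}
The set of $p$ for which a given class is effective is Zariski closed. We discard those of these sets which are proper. A class $D$ which is still effective on $X_p$ is then effective for the configurations in ${\mathcal D}$. By Theorem \ref{T:exist}, $\alpha_\nu\cdot D\geq0$ for a dense set of weights, hence on all of $\Sigma$.

Write $D=D_0-kK$ with $k\in\ZZ$ and $D_0\in K^\perp$. The space $K^\perp$ has signature $(1,9)$, so $D_0$ lies in the closure of its positive cone. If $\alpha_\nu\cdot D=0$, then $D_0$ is proportional to $\alpha_\nu$. As $\nu$ is irrational, $D_0=0$ and $D\sim kF-kE_{10}$ with $k>0$.

For very general $p$, the cubic $C$ through $p_1,\dots,p_9$ is smooth, avoids $p_{10}$, and $F|_C$ is a non-torsion bundle of degree $0$. Any effective divisor in the class $jF-kE_{10}$, $j\geq1$, must then contain $C$. Removing $C$ from $D$ $k$ times, we find that $-kE_{10}$ is effective, which is absurd.
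\end{proof}

\begin{Theorem}\label{T:meager}
The set ${\mathcal G}$ of pairs $(p,\nu)\in(\PP^2)^{10}\times\Sigma$ which carry a Green function with isotropic poles has full measure and is meager. In particular, for a residual set of weights $\nu$, the configurations without such a function are not contained in any countable union of proper subvarieties.
\end{Theorem}

\begin{proof}
The set ${\mathcal G}$ has full measure by Theorem \ref{T:exist} and Proposition \ref{P:size}. It is the union of the sets ${\mathcal G}_k$ on which some $\omega$-psh function satisfies $|\varphi-\sum\nu_j\log\dist(\cdot,p_j)|\leq k$. By compactness of $\omega$-psh functions, ${\mathcal G}_k$ is closed among pairs with distinct poles. On ${\mathcal G}$ the class $\alpha_\nu$ is nef. So it suffices to show that every nonempty open set $O\subset Y\times\Sigma$ contains a pair for which $\alpha_\nu$ is not nef. As in \cite{Le}, we use effective roots.

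The rational points are dense in $\Sigma$, by stereographic projection from $\nu^\star$. Choose $(q,\nu)\in O$ with $\nu$ rational and $q$ very general, and $w\in W$ with $w\alpha_\nu$ proportional to $F$. Then $w$ is a homeomorphism near $(q,\nu)$ which preserves nefness. So we may assume that $\nu=\nu^\star$ and that $q_1,\dots,q_9$ lie on a smooth cubic $C$.

Let $r=kF+E_1-E_2$. The positions of $q_9\in C$ for which $r|_C$ is trivial form a coset of the $k$-torsion subgroup. For large $k$ we can thus make $r|_C$ trivial while remaining in $O$. On the blow up of $q_1,\dots,q_9$ we have $C\sim-K$, hence
$$h^2(r-C)=h^0(-r)=0,\qquad h^2(r)=h^0(K-r)=0,\qquad\chi(r)=0 .$$
The restriction sequence gives $h^1(r)\geq h^1({\mathcal O}_C)=1$. So $r$ is effective.

By (\ref{e:F}), for $\nu'\in\Sigma$,
$$\alpha_{\nu'}\cdot r=\tfrac{3k}2|\nu'-\nu^\star|^2+\nu_1'-\nu_2'.$$
The vector $(-1,1,0,\dots,0)$ is tangent to $\Sigma$ at $\nu^\star$. So this expression is negative for some $\nu'$ arbitrarily close to $\nu^\star$, and ${\mathcal G}$ is meager. The last assertion follows from the Kuratowski-Ulam theorem.
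\end{proof}

\subsection{One pole}
Let $L$ be a K\"ahler class on a surface $S$, and let $\varepsilon(L,x)$ be its Seshadri constant at $x$. A Green function in $L$ with one isotropic pole at $x$ can exist only if $\varepsilon(L,x)=\sqrt{L^2}$, and \cite{CG} asks whether this suffices. Using Koike's work, Qin \cite{Q} gave a counterexample at a special point, where the Seshadri constant is computed by a nodal curve. We obtain both answers at points where no curve computes it.

\begin{Corollary}
Let $S$ be the blow up of $\PP^2$ at $p_1,\dots,p_9$, and put $L=H-\sum_{j\leq9}\nu_jE_j$ and $x=p_{10}$. For very general $p$ and irrational $\nu\in\Sigma$, the class $L$ is K\"ahler, $\varepsilon(L,x)=\sqrt{L^2}$, and $L\cdot D>\sqrt{L^2}\,{\rm mult}_xD$ for every curve $D\subset S$. A Green function in $L$ with an isotropic pole at $x$ exists for almost every $(p,\nu)$, and does not exist for a residual set of $(p,\nu)$.
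\end{Corollary}

\begin{proof}
We have $L^2=\nu_{10}^2>0$ and $\alpha_\nu=L-\sqrt{L^2}\,E_{10}$. The first assertions follow from Proposition \ref{P:strict} and the Nakai-Moishezon criterion for real classes. The Green functions in question correspond to the currents with bounded potentials in $\alpha_\nu$, so Theorem \ref{T:meager} applies.
\end{proof}

\subsection{More poles}

\begin{Corollary}
For every $s\geq10$ there is an $8$-dimensional family of positive weights, with $\sum\nu_j^2=1$ and $\sum\nu_j=3$, almost every member of which is realized by a Green function with isotropic poles at almost every $p\in(\PP^2)^s$.
\end{Corollary}

\begin{proof}
We argue by induction, starting from Theorem \ref{T:exist}. The two smallest weights have sum at most $6/s<1$. After shrinking the family and reordering, we may assume that $\lambda=1-\nu_1-\nu_2>0$ throughout. We add a general point with weight $0$, and apply the quadratic transformation centered at this point, $p_1$ and $p_2$. It induces an isomorphism of the blow ups and a birational map of the configuration spaces. The new class is $(1+\lambda;\nu_1+\lambda,\nu_2+\lambda,\nu_3,\dots,\nu_s,\lambda)$, and all its multiplicities are positive.
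\end{proof}

For $s\geq11$ we do not know whether these families can be replaced by almost all nef weights with $\sum\nu_j=3$. What is missing is Theorem \ref{T:dioph}: the configurations lying on a cubic have codimension $s-9$, so they no longer define a volume form.

\end{document}
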